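\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathsf E}
\newcommand{\hE}{\widehat{\mathsf E}}
\newcommand{\tE}{\widetilde{\mathsf E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The log-submodularity threshold for zonoids]{The log-submodularity threshold for zonoids:\\ from volume to polar volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The determinant is log-submodular on positive definite matrices, while the volume of zonoids is not log-submodular in dimension four and higher. We place the volume in a family of functionals $\vol_\beta$, $\beta\le1$, defined by the determinant moments of a stable random matrix attached to the zonoid. All of them agree with the volume on parallelotopes. The member $\beta=1$ is the volume, and the member $\beta=-1$ is a multiple of the reciprocal volume of the polar body. We prove that $\vol_\beta$ is log-submodular in every dimension if and only if $\beta\le0$, and we determine the equality cases for Minkowski sums. For $\beta\le 0$ we also prove a Dembo--Cover--Thomas inequality with the optimal exponent $2$. Finally, we show that $\vol_\beta\le\vol$ for $-1\le\beta\le0$. This is a family of sharp lower bounds for the volume, whose endpoint is Reisner's inequality.
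\end{abstract}
\maketitle

\section{Introduction}

\subsection{Log-submodularity for zonoids}

We call $f:2^{[n]}\to\R$ \emph{submodular} when $f(I\cup J)+f(I\cap J)\le f(I)+f(J)$ for all $I,J\subseteq[n]$. The logarithms of the principal minors of a positive definite matrix form such a function, by the Hadamard--Fischer--Koteljanskii inequality \cite[Theorem~7.8.9]{HJ}. Fradelizi, Madiman, Meyer and Zvavitch \cite{FMMZ} conjectured the same for $f(I)=\log\vol(P_IA)$, where $A$ is a zonoid and $P_I$ is a coordinate projection. An equivalent form of their conjecture is
\[
\vol(A)\vol(A+B+C)\le\vol(A+B)\vol(A+C)
\]
for zonoids $A,B,C$. A stronger conjecture, going back to Dembo, Cover and Thomas \cite{DCT}, asserted that $\vol(A)/\vol(P_{u^\perp}A)$ is superadditive on zonoids.

The first conjecture holds for $n\le3$ \cite{FMMZ} and fails for $n\ge4$ \cite{FHMNWZ,Sko}. The second fails for $n\ge3$ \cite{FHMNWZ}. Counterexamples are also known for the versions with Firey sums and with sums of powers of minors \cite{FMNZ}. On the positive side, Averkov, von Dichter and Soprunov \cite{ADS} established one inequality of submodularity type in every dimension, through a reduction to Hadamard's inequality. They point to the search for connections between the objects that exhibit submodularity.

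We give such a connection. The volume of a zonoid is a limit of moments of a random determinant, and the order of the moment decides whether the submodularity of the determinant survives.

Every zonoid $A\subset\R^n$, centered at the origin, determines a random positive semidefinite matrix $M_A$. For a zonotope it is
\begin{equation}\label{eq:zonotope}
M_A=\sum_j\tau_j\,a_ja_j^\top,\qquad A=\sum_j[-a_j,a_j],
\end{equation}
where the $\tau_j$ are independent copies of the positive $\frac12$-stable variable $\tau$ with $\E e^{-s\tau}=e^{-\sqrt s}$. For full-dimensional $A$ and $\beta<1$, $\beta\ne0$, we define the \emph{$\beta$-volume}
\begin{equation}\label{eq:def}
\vol_\beta(A)=2^n\left(\frac{\E(\det M_A)^{\beta/2}}{m_\beta^{\,n}}\right)^{1/\beta},\qquad m_\beta=\E\tau^{\beta/2}.
\end{equation}
We define $\vol_0$ by continuity and put $\vol_1=\vol$. The $\beta$-volume of a projection is computed in the target subspace. We write $\Z^n$ for the centered zonoids in $\R^n$, and $\Z^n_\circ$ for the full-dimensional ones.

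Our results are the following. The first identifies two members of the family.

\begin{thm}\label{thm:ends}
For $A\in\Z^n_\circ$,
\[
\lim_{\beta\uparrow1}\vol_\beta(A)=\vol(A)\qquad\text{and}\qquad
\vol_{-1}(A)=\frac{4^n}{n!\,\vol(A^\circ)}.
\]
\end{thm}

The main theorem locates the threshold.

\begin{thm}\label{thm:main}
Let $\beta\le0$, $A\in\Z^n_\circ$ and $B,C\in\Z^n$.
\begin{enumerate}[(i)]
\item We have
\begin{equation}\label{eq:PR}
\vol_\beta(A)\vol_\beta(A+B+C)\le\vol_\beta(A+B)\vol_\beta(A+C).
\end{equation}
Equality holds if and only if there are complementary subspaces $E_1,E_2$ and zonoids $A_i\subset E_i$ with $A=A_1+A_2$, $B\subset E_1$ and $C\subset E_2$.
\item The function $f_\beta(I)=\log\vol_\beta(P_IA)$, with $f_\beta(\emptyset)=0$, is submodular.
\end{enumerate}
For each $0<\beta\le1$, both \eqref{eq:PR} and (ii) fail for zonotopes in all sufficiently large dimensions.
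\end{thm}

For example, at $\beta=-1$ the theorem says that
\begin{equation}\label{eq:polar}
\vol(A^\circ)\vol((A+B+C)^\circ)\ge\vol((A+B)^\circ)\vol((A+C)^\circ),
\end{equation}
and that $I\mapsto\log\bigl(|I|!\,\vol(A^\circ\cap\R^I)\bigr)$ is supermodular. The stronger conjecture also has a true form below the threshold.

\begin{thm}\label{thm:DCT}
Let $\beta\le0$, let $E\subseteq\R^n$ be a subspace of dimension $k\ge1$, and put
\[
q_\beta(A)=\left(\frac{\vol_\beta(A)}{\vol_\beta(P_{E^\perp}A)}\right)^{1/k}.
\]
Then $q_\beta(A+B)^2\ge q_\beta(A)^2+q_\beta(B)^2$ for all $A,B\in\Z^n_\circ$. For $k=1$ and each $\beta\le 0$, no exponent in $(0,2)$ can replace $2$ in all dimensions.
\end{thm}

The last result concerns the volume itself.

\begin{thm}\label{thm:Reisner}
If $-1\le\beta\le0$ and $A\in\Z^n_\circ$, then $\vol_\beta(A)\le\vol(A)$. Equality holds for parallelotopes.
\end{thm}

At $\beta=-1$ this is Reisner's inequality $\vol(A)\vol(A^\circ)\ge4^n/n!$, the Mahler inequality for zonoids \cite{Re,GMR}. At $\beta=0$ it reads
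\[
\log\vol(A)\ge n\log 2+\tfrac12\,\E\log\det M_A-\tfrac n2\,\E\log\tau .
\]

\subsection{Earlier work and scope}

Molchanov \cite{Mo} studied the correspondence between zonoids and stable laws. Writing $e^{-|s|}$ as a mixture of Gaussians is a standard approach to sections of the cross-polytope, and the formula for $\vol_{-1}$ is of this kind; see \cite{ENT,NT}. Eskenazis, Nayar and Tkocz \cite{ENT} extended the Gaussian correlation inequality to products of Gaussian mixtures. Sellke \cite{Se} extended it, by means of the FKG inequality, to log-supermodular mixtures.

The use of FKG in Section~\ref{sec:pos} is Sellke's idea, and the special case \eqref{eq:polar} can be deduced from \cite[Theorem~2.7]{Se}. To our knowledge, the interpolation to the volume, the threshold with its equality cases, Theorem~\ref{thm:DCT}, and Theorem~\ref{thm:Reisner} for $\beta>-1$ are new.

We do not settle the question from \cite{ADS} of which inequalities of submodularity type hold for the volume with constant one. Remark~\ref{rmk:vol} records what our results give in that direction.

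\section{Definitions and notations}

The support function of $A\in\Z^n$ is $h_A(x)=\int|\langle x,\theta\rangle|\,d\mu_A(\theta)$, where $\mu_A$ is a finite even measure on the unit sphere. Its total mass $\|\mu_A\|$ is proportional to the mean width of $A$, and
\begin{equation}\label{eq:vol}
\vol(A)=\frac{2^n}{n!}\int|\det(\theta_1,\dots,\theta_n)|\,d\mu_A^{\otimes n};
\end{equation}
see \cite[Sections 3.5 and 5.3]{Sch}. Throughout, $\gamma=\beta/2$. A function of a matrix is \emph{increasing} if it increases in the positive semidefinite order.

Let $d\nu(t)=t^{-3/2}dt/(2\sqrt\pi)$ on $(0,\infty)$, so that $\int(1-e^{-st})\,d\nu(t)=\sqrt s$. Take a Poisson process of pairs $(t,\theta)$ with intensity $\nu\otimes\mu_A$, and put
\[
M_A=\sum_{(t,\theta)}t\,\theta\theta^\top .
\]
We use the Laplace functional and the multivariate Mecke formula for Poisson processes \cite[Theorems 3.9 and 4.4]{LP}. For positive semidefinite $Y$ and a standard Gaussian vector $G$,
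\begin{equation}\label{eq:laplace}
-\log\E e^{-\tr(YM_A)}=\int\sqrt{\langle Y\theta,\theta\rangle}\,d\mu_A(\theta)=\sqrt{\pi/2}\;\E\,h_A(Y^{1/2}G).
\end{equation}
The Laplace transform determines the law. This gives \eqref{eq:zonotope}, as well as the identities in law
\[
M_{A+B}=M_A+M_B\ \text{ (independent summands)},\qquad M_{TA}=TM_AT^\top
\]
for linear maps $T$. It also shows that the law of $M_A$ is weakly continuous in $A$.

Consequently $\vol_\beta(TA)=|\det T|\vol_\beta(A)$ for invertible $T$. Moreover, $\vol_\beta$ is multiplicative on Cartesian products and equals the volume on parallelotopes.

The variable $1/(4\tau)$ has the Gamma distribution with shape $\frac12$. Hence $\tau$ has all negative moments, $\mathsf P(\tau>t)\asymp t^{-1/2}$ as $t\to\infty$, and
\[
m_\beta=2^{-\beta}\pi^{-1/2}\,\Gamma\bigl(\tfrac{1-\beta}2\bigr).
\]

Given a subspace $E$, let $M'$ be the compression of $M$ to $E^\perp$, so that $M_A'=M_{P_{E^\perp}A}$ in law. We use two changes of measure:
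\[
\hE_AX=\frac{\E[(\det M_A)^\gamma X]}{\E(\det M_A)^\gamma},\qquad
\tE_AX=\frac{\E[(\det M'_A)^\gamma X]}{\E(\det M'_A)^\gamma}.
\]

Finally, we recall the FKG inequality in the form of Karlin and Rinott \cite{KR}. Suppose that a probability density $p$ on $(0,\infty)^m$ is \emph{log-supermodular}, that is, $p(s\vee t)p(s\wedge t)\ge p(s)p(t)$. Then any two nonnegative coordinatewise increasing functions are nonnegatively correlated under $p$.

\section{The volume and the polar volume as moments}

\begin{lemma}\label{lem:cont}
For $A\in\Z^n_\circ$ the matrix $M_A$ is almost surely positive definite. For every $\beta<1$, the moment $\E(\det M_A)^\gamma$ is bounded locally uniformly on $\Z^n_\circ$. The functional $\vol_\beta(A)$ is continuous in $A$ and in $\beta<1$.
\end{lemma}

\begin{proof}
Let $p\ge1$ be an integer. Gaussian integration and \eqref{eq:laplace}, with $Y=\sum_{i\le p}x_ix_i^\top$, give
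\begin{equation}\label{eq:neg}
\begin{split}
\pi^{np/2}\,\E(\det M_A)^{-p/2}
&=\int_{(\R^n)^p}\exp\Bigl(-\int\Bigl(\sum_i\langle x_i,\theta\rangle^2\Bigr)^{1/2}d\mu_A\Bigr)\,dx\\
&\le\Bigl(\int_{\R^n}e^{-h_A(x)/p}\,dx\Bigr)^p .
\end{split}
\end{equation}
This proves positive definiteness and bounds all negative moments.

Now let $0<\gamma<\frac12$. Write $M_A=M_0+\sum_it_i\theta_i\theta_i^\top$, where the sum runs over the finitely many points with $t_i>1$. These points are independent of $M_0$, and $\E e^{\tr M_0}$ is bounded in terms of $\|\mu_A\|$. The determinant is affine in each $t_i$, and
\begin{equation}\label{eq:expand}
\det M_A=\sum_{|S|\le n}t^SD_S,\qquad t^S=\prod_{i\in S}t_i,\qquad 0\le D_S\le(1+\tr M_0)^n .
\end{equation}
Indeed, $D_S$ is the Gram determinant of $(\theta_i)_{i\in S}$ times the determinant of the compression of $M_0$ to their orthogonal complement. In particular, $D_S=\det(\theta_S)^2$ when $|S|=n$.

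Put
\[
\Lambda=\int_1^\infty t^\gamma\,d\nu=\frac1{\sqrt\pi\,(1-\beta)} .
\]
Subadditivity of $x^\gamma$ and the Mecke formula give
\begin{equation}\label{eq:upper}
\E(\det M_A)^\gamma\le\frac{\Lambda^n}{n!}\int|\det(\theta_1,\dots,\theta_n)|^\beta\,d\mu_A^{\otimes n}+c\sum_{j<n}\Lambda^j,
\end{equation}
where $c$ depends only on $n$ and on an upper bound for $\|\mu_A\|$. This bounds the positive moments.

Since the bounds hold for all $\beta<1$, they give uniform integrability of $(\det M_A)^\gamma$ and of $\log\det M_A$. Continuity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
For $p=1$, \eqref{eq:neg} is an equality, and its right-hand side is $n!\vol(A^\circ)$. Since $m_{-1}=2/\sqrt\pi$, we obtain the formula for $\vol_{-1}$.

Let $\beta\uparrow1$. Then $\Lambda\to\infty$ and $m_\beta/\Lambda\to1$. We show that the main term in \eqref{eq:upper} is also a lower bound, up to $O(\Lambda^{n-1})$. For $|S|=n$ put $z_S=(t^SD_S)^\gamma$. By \eqref{eq:expand},
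\[
(\det M_A)^\gamma\ge\max_Sz_S\ge\sum_Sz_S-\sum_{S\ne S'}\min(z_S,z_{S'})
\ge\sum_Sz_S-\sum_{S\neq S'}(t^St^{S'})^{\gamma/2}.
\]
The expectation of $\sum_S z_S$ is the main term in \eqref{eq:upper}.

Apply the Mecke formula to the last sum. Each point of $S\cap S'$ contributes a factor $\Lambda\|\mu_A\|$. Every other point of $S\cup S'$ contributes at most $\|\mu_A\|\int_1^\infty t^{1/4}d\nu<\infty$. As $|S\cap S'|\le n-1$, the expectation of this sum is $O(\Lambda^{n-1})$.

By \eqref{eq:vol}, we conclude that $\E(\det M_A)^\gamma/m_\beta^n\to2^{-n}\vol(A)$.
\end{proof}

\section{Log-submodularity for $\beta\le0$}\label{sec:pos}

\begin{lemma}\label{lem:FKG}
Let $\gamma\le0$ and $A\in\Z^n_\circ$.
\begin{enumerate}[(i)]
\item If $A$ is a zonotope, then the density of $(\tau_j)_j$ is log-supermodular under both $\hE_A$ and $\tE_A$.
\item If $\varphi,\psi$ are nonnegative continuous increasing functions on positive definite matrices, then $\hE_A[\varphi(M_A)\psi(M_A)]\ge\hE_A\varphi(M_A)\,\hE_A\psi(M_A)$.
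\end{enumerate}
\end{lemma}

\begin{proof}
For $M=\sum_j\tau_ja_ja_j^\top$ we have
\[
\frac{\partial^2\log\det M}{\partial\tau_i\,\partial\tau_j}=-\langle M^{-1}a_i,a_j\rangle^2\le0 .
\]
So $(\det M)^\gamma$ is log-supermodular, and it remains so after multiplication by a product density. The same argument applies to $M'$, which proves (i).

For zonotopes, (ii) is now the FKG inequality. For bounded $\varphi,\psi$ it passes to zonoids by weak convergence and Lemma~\ref{lem:cont}. Truncation and monotone convergence remove the boundedness assumption.
\end{proof}

\begin{lemma}\label{lem:det}
Let $M$ be positive definite and let $P,Q$ be positive semidefinite. Then
\[
\det M\,\det(M+P+Q)\le\det(M+P)\det(M+Q),
\]
with equality if and only if $PM^{-1}Q=0$.
\end{lemma}

\begin{proof}
By congruence we may take $M=\mathrm{Id}$. Write $P=UU^\top$ and $Q=WW^\top$. Then
\[
\det(\mathrm{Id}+P+Q)=\det\begin{pmatrix}\mathrm{Id}+U^\top U&U^\top W\\ W^\top U&\mathrm{Id}+W^\top W\end{pmatrix}.
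\]
The claim is Fischer's inequality for this matrix, in which equality means $U^\top W=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\beta\le0$]
\emph{The inequalities.} Take $M_A,M_B,M_C$ independent. For $\beta=0$, take logarithms and expectations in Lemma~\ref{lem:det} and in the Hadamard--Fischer--Koteljanskii inequality. So let $\beta<0$, and write $F(A)=\E(\det M_A)^\gamma$. Put
\[
\varphi(M)=\E\left(\frac{\det(M+M_B)}{\det M}\right)^{\gamma},\qquad
\psi(M)=\E\left(\frac{\det(M+M_C)}{\det M}\right)^{\gamma}.
\]
The ratio $\det(M+UU^\top)/\det M=\det(\mathrm{Id}+U^\top M^{-1}U)$ decreases in $M$. Thus $\varphi$ and $\psi$ are increasing. They are also bounded by $1$ and continuous. Lemmas~\ref{lem:det} and~\ref{lem:FKG} give
\begin{equation}\label{eq:chain}
\frac{F(A+B+C)}{F(A)}\ge\hE_A[\varphi\psi]\ge\hE_A\varphi\;\hE_A\psi=\frac{F(A+B)}{F(A)}\cdot\frac{F(A+C)}{F(A)} .
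\end{equation}
Raising this to the negative power $1/\beta$ proves \eqref{eq:PR}.

For (ii), we may project and assume that $I\cup J=[n]$. Denote principal submatrices by $M[I]$, and put $\varphi_I(M)=(\det M[I]/\det M)^\gamma$. This is a positive power of the determinant of a Schur complement, so it is increasing. The Hadamard--Fischer--Koteljanskii inequality says that $\varphi_{I\cap J}\ge\varphi_I\varphi_J$. Hence
\[
\hE_A\varphi_{I\cap J}\ge\hE_A\varphi_I\;\hE_A\varphi_J .
\]
Here $\hE_A\varphi_I=F(P_IA)/F(A)$. Raise to the power $1/\beta$ again. The normalizing factors in \eqref{eq:def} cancel, because $|I|+|J|=n+|I\cap J|$.

\emph{The equality cases.} If the stated decomposition exists, make $E_1$ and $E_2$ orthogonal by a linear map. Equality then follows from multiplicativity.

Conversely, equality in \eqref{eq:PR} forces almost sure equality in Lemma~\ref{lem:det}. For $\beta<0$ this comes from the first step of \eqref{eq:chain}, and for $\beta=0$ it is immediate. Thus $M_BM_A^{-1}M_C=0$ almost surely. By Lemma~\ref{lem:cont}, the ranges of $M_B$ and $M_C$ are almost surely the spans of $B$ and $C$. So, almost surely, $\langle M_A^{-1}b,c\rangle=0$ for all $b\in B$ and $c\in C$.

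By the Mecke formula, an almost sure property persists when almost any finite set of points is added to the process. Using also continuity, we find a positive definite realization $M$ of $M_A$ such that
\begin{equation}\label{eq:vanish}
\Bigl\langle\Bigl(M+\sum_{i=1}^rt_i\theta_i\theta_i^\top\Bigr)^{-1}b,\,c\Bigr\rangle=0
\end{equation}
for all $r\ge0$, $t_i\ge0$, $\theta_i\in\supp\mu_A$, $b\in B$ and $c\in C$.

Use the inner product $(x,y)=\langle M^{-1}x,y\rangle$. A \emph{chain} is a sequence of vectors in which consecutive members are not orthogonal and the inner members lie in $\supp\mu_A$. Suppose that a chain joins $b\in B$ to $c\in C$, and take a shortest one, $b,\theta_1,\dots,\theta_r,c$. Its nonconsecutive members are orthogonal. Therefore the coefficient of $t_1\cdots t_r$ in the power series of the left-hand side of \eqref{eq:vanish} is
\[
(-1)^r(b,\theta_1)(\theta_1,\theta_2)\cdots(\theta_r,c)\ne0,
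\]
a contradiction.

Let $E_1$ be spanned by $B$ and by the points of $\supp\mu_A$ that are joined to $B$ by a chain. Let $E_2$ be its orthogonal complement for $(\cdot,\cdot)$. Then $E_2$ contains $C$ and the rest of $\supp\mu_A$. Splitting $\mu_A$ accordingly gives $A=A_1+A_2$.
\end{proof}

\section{Failure of log-submodularity for $\beta>0$}\label{sec:neg}

The case $\beta=1$ is in \cite{FHMNWZ,Sko}. For the other values we use a sum of squares with a common diagonal. Let $u,e_1,\dots,e_m$ be orthonormal, and put
\[
Q_i=[-(e_i+u),e_i+u]+[-(e_i-u),e_i-u],\qquad H_m=Q_1+\dots+Q_m .
\]
Let $\tau_i,\tau_i'$ be the stable variables of the two generators of $Q_i$, and take $E=\R u$. Then $M=M_{H_m}$ has entries
\[
\langle Me_i,e_i\rangle=d_i:=\tau_i+\tau_i',\qquad \langle Mu,e_i\rangle=\tau_i-\tau'_i,\qquad\langle Mu,u\rangle=\sum_id_i,
\]
and $M'$ is diagonal. Taking the Schur complement, we get
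\begin{equation}\label{eq:schur}
\det M'=\prod_id_i,\qquad S:=\frac{\det M}{\det M'}=\sum_is_i,\qquad s_i=\frac{4\tau_i\tau_i'}{d_i}\le d_i,
\end{equation}
and
\begin{equation}\label{eq:res}
\langle M^{-1}e_1,e_1\rangle=\frac1{d_1}+\frac{(\tau_1-\tau_1')^2}{d_1^2\,S}\le\frac1{d_1}+\frac1S .
\end{equation}
Since $2\min(\tau_i,\tau_i')\le s_i\le4\min(\tau_i,\tau_i')$, we have $\mathsf P(s_i>t)\asymp1/t$ as $t\to\infty$.

Under $\tE=\tE_{H_m}$ the pairs $(\tau_i,\tau_i')$ remain independent and identically distributed, with a law that does not depend on $m$. Also $\hE X=\tE[S^\gamma X]/\tE S^\gamma$.

\begin{lemma}\label{lem:gap}
Let $0<\gamma<\frac12$. For all large $m$,
\[
\hE\Bigl[\frac1{d_1}+\frac1S\Bigr]<\tE\Bigl[\frac1{d_1}\Bigr].
\]
\end{lemma}

\begin{proof}
The number $b=\tE[1/d_1]\in(0,\infty)$ does not depend on $m$. Put $\Delta=S^\gamma-(S-s_1)^\gamma$. By concavity,
\[
\gamma s_1S^{\gamma-1}\le\Delta\le s_1S^{\gamma-1}.
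\]
Under $\tE$, the variable $S-s_1$ is independent of $d_1$. Using $s_1\le d_1$ and then the symmetry among the $s_i$, we obtain
\[
\tE\Bigl[S^\gamma\Bigl(\frac1{d_1}-b\Bigr)\Bigr]=\tE\Bigl[\Delta\Bigl(\frac1{d_1}-b\Bigr)\Bigr]
\le\tE S^{\gamma-1}-b\gamma\,\tE[s_1S^{\gamma-1}]
=\tE S^{\gamma-1}-\frac{b\gamma}m\,\tE S^\gamma .
\]
Hence
\[
\hE\Bigl[\frac1{d_1}+\frac1S\Bigr]-b\le2\,\hE\Bigl[\frac1S\Bigr]-\frac{b\gamma}m\le\frac1m\Bigl(2\,\tE\Bigl[\frac mS\Bigr]-b\gamma\Bigr).
\]
The last step holds because $S^\gamma$ and $1/S$ are oppositely monotone in $S$.

It remains to show that $\tE[m/S]\to0$. Since $d_1\ge s_1$ and $\mathsf P(s_1>t)\asymp1/t$, we have $\tE s_1=\infty$. By the strong law of large numbers, $m/S\to0$ almost surely. Furthermore, $m/S\le\frac1m\sum_i1/s_i$ and $\tE[1/s_1]<\infty$. So the variables $m/S$ are uniformly integrable, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $0<\beta<1$]
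Fix $m$ as in Lemma~\ref{lem:gap}, and take any integer $l$ with $l(\frac12-\gamma)>1$. Add orthonormal vectors $g_1,\dots,g_l$, and put
\[
A=H_m+\sum_j[-g_j,g_j],\qquad w=e_1+\lambda(g_1+\dots+g_l).
\]
Note that $w\perp u$. Let $\rho_j$ be the stable variable of $g_j$, and let $R=\sum_j1/\rho_j$.

Under $\hE_A$ and under $\tE_A$, the variable $R$ is independent of the pairs $(\tau_i,\tau_i')$, and these pairs have the same laws as for $H_m$. In both cases $R/4$ has the Gamma distribution with shape $l(\frac12-\gamma)$. In particular, $R^{\gamma-1}$ is integrable.

Let $D,D_u,D_w,D_{uw}$ be the determinants of $M_A$ and of its compressions to $u^\perp$, $w^\perp$ and $\{u,w\}^\perp$. By Cramer's rule and \eqref{eq:res},
\[
|w|^2\,\frac{D_w}{D}=\langle M_A^{-1}w,w\rangle\le\lambda^2R+\frac1{d_1}+\frac1S,\qquad
|w|^2\,\frac{D_{uw}}{D_u}=\lambda^2R+\frac1{d_1}.
\]
Suppose that $R$ has the Gamma law above and that $X\ge0$ is integrable and independent of $R$. Concavity and dominated convergence give
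\[
\lambda^{2-2\gamma}\,\E\bigl[(\lambda^2R+X)^\gamma-(\lambda^2R)^\gamma\bigr]\longrightarrow\gamma\,\E R^{\gamma-1}\,\E X\qquad(\lambda\to\infty).
\]
Apply this with $X=1/d_1+1/S$ under $\hE_A$, and with $X=1/d_1$ under $\tE_A$. By Lemma~\ref{lem:gap}, for large $\lambda$,
\[
\frac{\E D_w^\gamma}{\E D^\gamma}=\hE_A\Bigl(\frac{D_w}D\Bigr)^\gamma<\tE_A\Bigl(\frac{D_{uw}}{D_u}\Bigr)^\gamma=\frac{\E D_{uw}^\gamma}{\E D_u^\gamma}.
\]
Since $\beta>0$, this means that
\begin{equation}\label{eq:fail}
\vol_\beta(A)\vol_\beta(P_{\{u,w\}^\perp}A)>\vol_\beta(P_{u^\perp}A)\vol_\beta(P_{w^\perp}A).
\end{equation}
After a rotation, $u$ and $w/|w|$ are coordinate vectors, so (ii) fails.

Now normalize $w$, and take $B=s[-u,u]$ and $C=s[-w,w]$. Then
\[
\det M_{A+B+C}=D+s^2\tau D_u+s^2\tau'D_w+s^4\tau\tau'D_{uw},
\]
with independent stable variables $\tau,\tau'$. Dominated convergence shows that
\[
\frac{\vol_\beta(A+B+C)}{4s^2}\longrightarrow\vol_\beta(P_{\{u,w\}^\perp}A)\qquad(s\to\infty).
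\]
Likewise, $\vol_\beta(A+B)/2s$ and $\vol_\beta(A+C)/2s$ tend to the two factors on the right-hand side of \eqref{eq:fail}. So \eqref{eq:PR} fails for large $s$. As $l$ can be any large integer, we get counterexamples in all large dimensions.
\end{proof}

\section{A Dembo--Cover--Thomas inequality}

Let $\dim E=k$ and $S(M)=(\det M/\det M')^{1/k}$. Thus $S(M)^k$ is the determinant of the Schur complement of $M'$, whose quadratic form is
\[
x\longmapsto\min_{y\in E^\perp}\langle M(x+y),x+y\rangle,\qquad x\in E .
\]
This form is increasing and superadditive in $M$. By Minkowski's determinant inequality, so is $S$. Write $S_A=S(M_A)$. For $\beta<0$, definition \eqref{eq:def} gives
\begin{equation}\label{eq:q}
q_\beta(A)^2=4m_\beta^{-2/\beta}\bigl(\tE_AS_A^{k\gamma}\bigr)^{1/(k\gamma)}.
\end{equation}
For $\beta=0$ the same holds with geometric means.

\begin{lemma}\label{lem:compare}
Let $\gamma<0$, let $A,B$ be full-dimensional zonotopes, and let $\chi$ be a nonnegative decreasing function on $(0,\infty)$. Then
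\[
\tE_{A+B}\,\chi(S_{A+B})\le(\tE_A\otimes\tE_B)\,\chi(S_A+S_B).
\]
\end{lemma}

\begin{proof}
Take $M_{A+B}=M_A+M_B$. The density of $\tE_{A+B}$ with respect to $\tE_A\otimes\tE_B$ is proportional to
\[
\left(\frac{\det(M_A'+M_B')}{\det M_A'\,\det M_B'}\right)^\gamma=\det\bigl((M_A')^{-1}+(M_B')^{-1}\bigr)^\gamma .
\]
This function increases in each of the stable variables. On the other hand, $\chi(S_{A+B})\le\chi(S_A+S_B)$, and the right-hand side decreases in each of them.

By Lemma~\ref{lem:FKG}(i), the product measure has a log-supermodular density. For bounded $\chi$, the FKG inequality applied to the density above and to $\sup\chi-\chi(S_A+S_B)$ gives the claim. Monotone convergence gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DCT}]
By continuity we may assume that $\beta<0$ and that $A,B$ are zonotopes. Put $p=k\gamma<0$, and apply Lemma~\ref{lem:compare} to $\chi(s)=s^p$. With $\|X\|_p=(\E X^p)^{1/p}$ taken under the respective measures, we get
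\[
\|S_{A+B}\|_p\ge\|S_A+S_B\|_p\ge\|S_A\|_p+\|S_B\|_p .
\]
The second step is the reverse Minkowski inequality. Now use \eqref{eq:q}.

To prove optimality, let $\beta\le0$ and $E=\R u$. Suppose that $q_\beta^{\,r}$ is superadditive in all dimensions for some $0<r<2$. Apply this to the zonotopes
\[
Q_i+\varepsilon\sum_{j\ne i}[-e_j,e_j],\qquad i=1,\dots,m .
\]
By multiplicativity, each has $q_\beta=c$, where $c>0$ is the value for the planar square $Q_1$. Their sum tends to $H_m$ as $\varepsilon\to0$. Hence $q_\beta(H_m)\ge c\,m^{1/r}$.

Now choose $a$ with $r/2<a<1$. Since $d_1^\gamma s_1^a\le s_1^{a+\gamma}$, we have $\tE s_1^a<\infty$. By \eqref{eq:schur}, \eqref{eq:q} and the monotonicity of power means,
\[
q_\beta(H_m)^2\le c'\,(\tE S^a)^{1/a}\le c'\,(m\,\tE s_1^a)^{1/a},
\]
where $c'$ depends only on $\beta$. As $1/a<2/r$, this is a contradiction for large $m$.
\end{proof}

\section{Lower bounds for the volume}

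We deduce Theorem~\ref{thm:Reisner} from Lemma~\ref{lem:compare}. The moment estimates below are the classical ones for ``new better than used'' lifetimes \cite{BP}, and we include their proofs.

\begin{lemma}\label{lem:segment}
Let $-1\le\beta<0$, let $Z$ be a full-dimensional zonotope, and let $u$ be a unit vector. For $c\ge0$,
\[
\vol_\beta(Z+c[-u,u])\le\vol_\beta(Z)+2c\,\vol_\beta(P_{u^\perp}Z).
\]
\end{lemma}

\begin{proof}
Take $E=\R u$ and $r=-\beta\in(0,1]$. For $x>0$ put
\[
g(x)=\tE_Z\,e^{-x^2S_Z}=\tE_{xZ}\,e^{-S_{xZ}} .
\]
Lemma~\ref{lem:compare}, applied to $xZ$, $yZ$ and $\chi(s)=e^{-s}$, gives $g(x+y)\le g(x)g(y)$. The function $g_c(x)=g(x)e^{-cx}$ has the same property. Define
\[
J_p(c)=\frac1{\Gamma(p)}\int_0^\infty x^{p-1}g_c(x)\,dx,\qquad p>0 .
\]

Adding $c[-u,u]$ to $Z$ leaves $M'$ unchanged and replaces $S_Z$ by $S_Z+c^2\tau$, with an independent $\tau$. We have $\E e^{-x^2c^2\tau}=e^{-cx}$ and
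\[
s^{-r/2}=\frac2{\Gamma(r/2)}\int_0^\infty x^{r-1}e^{-sx^2}dx .
\]
In particular, $m_{-r}=2\Gamma(r)/\Gamma(r/2)$. Therefore
\[
\vol_\beta(Z+c[-u,u])=2\vol_\beta(P_{u^\perp}Z)\,J_r(c)^{-1/r}.
\]
For $c>0$ we have $J_r'=-rJ_{r+1}$, so the derivative of $J_r^{-1/r}$ is $J_{r+1}J_r^{-1-1/r}$. It suffices to prove that this is at most $1$.

First, integrating $g_c(x+y)\le g_c(x)g_c(y)$ against $x^{r-1}\,dx\,dy/\Gamma(r)$ gives
\[
J_{r+1}\le J_rJ_1 .
\]
Second, integrating in $y$ alone shows that $G(x)=\int_x^\infty g_c$ satisfies $G\le-J_1G'$. Since $G(0)=J_1$, we get $G(x)\le J_1e^{-x/J_1}$. Equivalently,
\[
\int_0^xg_c(y)\,dy\ge\int_0^xe^{-y/J_1}\,dy\qquad\text{for all }x>0 .
\]
As $x^{r-1}$ is nonincreasing, it follows that
\[
J_r\ge\frac1{\Gamma(r)}\int_0^\infty x^{r-1}e^{-x/J_1}dx=J_1^{\,r}.
\]
Together, these two estimates give $J_{r+1}\le J_r^{1+1/r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Reisner}]
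By Lemma~\ref{lem:cont}, we may assume that $\beta<0$ and that $A$ is a zonotope. We use induction on the dimension and on the number of generators. If $A$ is a parallelotope, which is always so for $n=1$, then equality holds. Otherwise $A=Z+c[-u,u]$ for a full-dimensional zonotope $Z$ with fewer generators. Lemma~\ref{lem:segment} and the induction hypothesis give
\[
\vol_\beta(A)\le\vol(Z)+2c\vol(P_{u^\perp}Z)=\vol(A).\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:vol}
Let $f(I)=\log\vol(P_IA)$ for $A\in\Z^n_\circ$. The Blaschke--Santal\'o inequality bounds the volume product of a symmetric convex body in $\R^k$ by $\vol(B_2^k)^2\le(2\pi)^k/k!$. With Theorems~\ref{thm:ends} and~\ref{thm:Reisner}, this gives
\[
f_{-1}(I)\le f(I)\le f_{-1}(I)+|I|\log\tfrac\pi2 .
\]
Consider any inequality $\sum_iw_if(S_i)\le\sum_ju_jf(T_j)$, with positive coefficients, that holds for all submodular functions. Since $f_{-1}$ is submodular, it holds for the projection volumes of zonoids after adding $\log\frac\pi2\cdot\sum_iw_i|S_i|$ to the right-hand side. We do not claim that this error is optimal.
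\end{rmk}

\begin{thebibliography}{FHMNWZ}

\bibitem[ADS]{ADS} Averkov, G., von Dichter, K., and Soprunov, I. (2026). On the log-submodularity for zonoids: from mixed volume inequalities to the hypercube. arXiv:2608.14909.

\bibitem[BP]{BP} Barlow, R. E. and Proschan, F. (1975). Statistical Theory of Reliability and Life Testing. Holt, Rinehart and Winston.

\bibitem[DCT]{DCT} Dembo, A., Cover, T. M., and Thomas, J. A. (1991). Information theoretic inequalities. IEEE Trans. Inform. Theory 37, 1501--1518.

\bibitem[ENT]{ENT} Eskenazis, A., Nayar, P., and Tkocz, T. (2018). Gaussian mixtures: entropy and geometric inequalities. Ann. Probab. 46(5), 2908--2945.

\bibitem[FHMNWZ]{FHMNWZ} Fradelizi, M., Hubard, A., Manui, A., Ndiaye, C. S., Wang, S., and Zvavitch, A. (2026). Volume and projection inequalities I: Zonoids and Courtade's conjecture. arXiv:2608.12681.

\bibitem[FMMZ]{FMMZ} Fradelizi, M., Madiman, M., Meyer, M., and Zvavitch, A. (2024). On the volume of the Minkowski sum of zonoids. J. Funct. Anal. 286(3), Paper No. 110247.

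\bibitem[FMNZ]{FMNZ} Fradelizi, M., Manui, A., Ndiaye, C. S., and Zvavitch, A. (2026). Volume and projection inequalities II: Determinants and $L_p$-sums. arXiv:2608.24081.

\bibitem[GMR]{GMR} Gordon, Y., Meyer, M., and Reisner, S. (1988). Zonoids with minimal volume-product: a new proof. Proc. Amer. Math. Soc. 104, 273--276.

\bibitem[HJ]{HJ} Horn, R. A. and Johnson, C. R. (2012). Matrix Analysis. 2nd edn. Cambridge University Press.

\bibitem[KR]{KR} Karlin, S. and Rinott, Y. (1980). Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. J. Multivariate Anal. 10, 467--498.

\bibitem[LP]{LP} Last, G. and Penrose, M. (2018). Lectures on the Poisson Process. Cambridge University Press.

\bibitem[Mo]{Mo} Molchanov, I. (2007). Convex and star-shaped sets associated with stable distributions. arXiv:0707.0221.

\bibitem[NT]{NT} Nayar, P. and Tkocz, T. (2020). On a convexity property of sections of the cross-polytope. Proc. Amer. Math. Soc. 148, 1271--1278.

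\bibitem[Re]{Re} Reisner, S. (1986). Zonoids with minimal volume-product. Math. Z. 192, 339--346.

\bibitem[Sch]{Sch} Schneider, R. (2014). Convex Bodies: The Brunn--Minkowski Theory. 2nd edn. Cambridge University Press.

\bibitem[Se]{Se} Sellke, M. (2024). Localization of random surfaces with monotone potentials and an FKG-Gaussian correlation inequality. arXiv:2402.18737.

\bibitem[Sko]{Sko} Skorupinski, R. (2026). Zonoid volumes are not log-submodular. arXiv:2608.07702.

\end{thebibliography}
\end{document}
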